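\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\D}{{\cal D}}
\newcommand{\E}{{\cal E}}
\newcommand{\G}{{\cal G}}
\newcommand{\Hi}{{\cal H}}
\newcommand{\M}{{\cal M}}
\newcommand{\N}{{\cal N}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\Vir}{{\rm Vir}}
\newcommand{\Ad}{{\rm Ad}\,}
\newcommand{\Exp}{{\rm Exp}}
\newcommand{\proof}{\noindent{\em Proof.\ }}
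\newcommand{\eproof}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Conformal variations and the thermal states\\[1mm] of the Virasoro nets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\noindent We classify the thermal equilibrium states of the Virasoro nets on the real line, for every central charge $c\ge1$. We show that a primary, locally normal KMS state at inverse temperature $\beta$ has a finite energy density $\E$, that it is determined by this number, and that the values which occur are exactly $\E\ge\pi/(12\beta^2)$. Hence the family of states constructed by Camassa, Longo, Tanimoto and Weiner is complete, a question that they left open for $c>1$. The proof has three steps. We first view a state as a functional of diffeomorphisms and show that it has conformal derivatives, in the sense introduced by Doyon for functionals of conformal maps. We then turn the KMS condition into a differential equation for this functional, which we integrate along paths. Finally, we obtain the lowest energy density from a variation which makes a short interval evolve like a long circle: the KMS condition then compares $\E$ with the number of states in the vacuum module.
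\vfill
\end{titlepage}

\tableofcontents

\section{Introduction}

The equilibrium states of an infinitely extended quantum system are those that satisfy the Kubo-Martin-Schwinger (KMS) condition \cite{BR}, and the primary ones are its pure phases. For a chiral conformal field theory, described by a conformal net on the line, time evolution is translation, and one equilibrium state at inverse temperature $\beta$ is always available: the pull-back of the vacuum by $x\mapsto e^{2\pi x/\beta}$. This ``geometric'' state has energy density $\pi c/(12\beta^2)$, where $c$ is the central charge. Camassa, Longo, Tanimoto and Weiner proved that a completely rational net has no other \cite{CLTW1}. This settles the case of the Virasoro nets $\Vir_c$, generated by the stress-energy tensor alone, for $c<1$.

For $c\ge1$ there are many phases. In \cite{CLTW2} the same authors constructed primary KMS states of $\Vir_c$ with the energy densities
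\beq\label{list}
	\E=\frac{\pi}{12\beta^2}+\frac{q^2}2,\qquad q\ge0 .
\eeq
They proved that there are no others when $c=1$, and left the case $c>1$ open. Since every conformal net contains a Virasoro net, this is also a question about the thermal statistics of energy in an arbitrary chiral theory.

In the present paper we show that the list (\ref{list}) is complete for all $c\ge1$. This is our main result, Theorem \ref{theomain}. The states are only required to be locally normal; the existence of correlation functions of the stress-energy tensor is part of what we prove.

The method comes from Doyon's calculus of conformal variations \cite{Doyon}. There, one studies a functional $Z$ of conformal maps, and the stress-energy tensor is obtained by differentiating $Z$ in the direction of a vector field. A Schwarzian transformation law for the derivative of $\log Z$ is related to differential equations, and one passes from local to global statements by integrating along piecewise smooth paths. We apply this to $Z(u)=\ph(u)$, where $\ph$ is an unknown KMS state and $u$ implements a diffeomorphism of the line.

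There are three steps. First, we show that $\ph$ has a finite energy density, so that $Z$ can be differentiated. Second, the diffeomorphism is used to glue the two sides of the thermal strip. The derivative of $Z$ becomes a holomorphic object on the resulting cylinder, and Liouville's theorem shows that, in a uniformizing coordinate, it is the constant $\E Z$. This determines $\ph$. Third, we find which constants are compatible with positivity. We deform the translation vector field so that, on a short interval where $\ph$ is close to the vacuum, it coincides with the rotation of a circle of large length $L$. The deformation costs an energy $\E L$. In exchange, it gives access to the states of the vacuum module on that circle, and the KMS condition forces the energy paid to be at least their free energy in absolute value, $\pi L/(12\beta^2)$.

The threshold is not visible in the two-point function of the stress-energy tensor, whose positivity only requires $\E\ge0$. It also does not depend on $c$. The reason is that the vacuum module has, for every $c\ge1$, the entropy of one free boson.

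\subsection{Relations with previous works}

Three groups of works are close to this one.

{\bf Thermal states of conformal nets.} The problem, and all the states in the classification, are due to \cite{CLTW1,CLTW2}. The proof of completeness given there for $c=1$ uses the fact that $\Vir_1$ is the fixed point net of a compact gauge group; our argument uses no extension of the net. Related questions are treated in \cite{LT}, for rotations instead of translations, and in \cite{Tan}, for ground states. Nuclearity conditions were used in \cite{BJ,BDL} to construct thermal states, and the trace class condition has now been established for all conformal nets \cite{HT}. These are upper bounds on the number of states. Here we use a lower bound on this number, in order to exclude states. To our knowledge, the classification for $c>1$ has remained open since \cite{CLTW2}.

{\bf Conformal variations and welding.} The functionals of \cite{Doyon} are defined on maps conformal near an annular set. Ours are defined on diffeomorphisms, the limiting case in which factorization of conformal maps becomes conformal welding. Welding formulae for expectations of diffeomorphisms were obtained by Fewster and Hollands \cite{FH19} and by Gaw\c{e}dzki and Kozlowski \cite{GK}, for given states: the vacuum, highest-weight states, the geometric state and Gibbs states. Theorem \ref{theoward} has the form of these formulae. What we add is that it holds in every primary KMS state. Determining an unknown object from its conformal Ward identities is also the strategy of Baverez and Jego \cite{BaJ} for loop measures.

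{\bf Energy, entropy and phase space.} The last step is an instance of the energy-entropy balance of KMS states \cite{BR}. It requires that states of bounded energy be uniformly close to the vacuum at short distances. Estimates of this type go back to \cite{FrH,BP}. We prove the one that we need by means of the embedding of $\Vir_c$ into the $U(1)$-current net found by Buchholz and Schulz-Mirbach \cite{BSM}.

\subsection{Organization of the paper}

In Section 2 we recall the Virasoro nets, prove that the energy density is finite, and define conformal derivatives. In Section 3 we derive and integrate the differential equation. In Section 4 we prove the lower bound and the classification. Appendix \ref{appkms} collects the standard facts on KMS states that we use.

Throughout, $c\ge1$ and $\beta>0$ are fixed, test functions are real, and $C_c^\infty:=C_c^\infty(\R)$. We write $f_t(x):=f(x-t)$ for translates, and $\{\gamma,x\}$ for the Schwarzian derivative. Scalar products are linear on the right. The letter $C$ denotes constants that may change from line to line.

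\section{Thermal states and conformal derivatives}

In this section we show that a primary KMS state, seen as a functional of diffeomorphisms, is differentiable along every nonnegative vector field. The main point is that its energy density is finite.

\subsection{The Virasoro net}

Let $\Hi$ be the completion of the irreducible unitary vacuum module $\bigoplus_{n\ge0}V_n$ of central charge $c$, with vacuum vector $\Omega$ and vacuum state $\omega$. We identify the circle with $\R\cup\{\infty\}$ by $x=\tan(\vartheta/2)$. To each smooth vector field $f(x)\p_x$ on the circle corresponds a self-adjoint operator $T(f)$. It is essentially self-adjoint on $\bigoplus V_n$, it is linear in $f$ on the space $\Hi^\infty$ of smooth vectors of $L_0$, and $\omega(T(f))=0$. In particular,
\[
	P:=T(1),\qquad L_0=T\big((1+x^2)/2\big)
\]
generate translations and rotations. There is a projective unitary representation $U$ of the diffeomorphism group, preserving $\Hi^\infty$, with $e^{isT(f)}=U(\Exp\,sf)$ up to a phase. The net $\Vir_c$ assigns to an interval $I$ the von Neumann algebra $\A(I)$ generated by the $e^{iT(f)}$ with $f$ supported in $I$. We denote by $\G$ the group of diffeomorphisms of $\R$ that equal the identity outside a bounded set, and by $\hat\G$ the group of unitaries representing them.

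We use the following known properties; see \cite{FH05,CKLW,CTW} for the first three.
\begin{itemize}
\item[(V1)] $\Ad U(\gamma)$ maps $\A(I)$ onto $\A(\gamma I)$, in a way that depends only on $\gamma$ near $\overline I$. If $\gamma$ is supported in $I$ then $U(\gamma)\in\A(I)$. If $\gamma$ fixes $\infty$, and either $f\in C_c^\infty$ or $\gamma\in\G$, then
\beq\label{cov}
	U(\gamma)T(f)U(\gamma)^*=T(\gamma_*f)-\frac c{24\pi}\int\{\gamma,x\}f(x)\,dx,
	\qquad \gamma_*f:=(\gamma'f)\circ\gamma^{-1}.
\eeq
\item[(V2)] If $0\le f\in C_c^\infty$, then $T(f)\ge-r(f)$, where $r(f):=\frac c{12\pi}\int(\p\sqrt f)^2dx<\infty$.
\item[(V3)] The $\A(I)$ are factors, Haag duality holds on the circle, and $\bigcap_{\delta>0}\A((-\delta,\delta))=\C1$. The split property holds \cite{BDL}: if $\overline I\subset J$, there is a type I factor between $\A(I)$ and $\A(J)$.
\item[(V4)] $\dim V_n=p(n)-p(n-1)$, where $p$ counts partitions \cite{KR}. Hence, by the Hardy-Ramanujan formula, $\log\dim V_n=\pi\sqrt{2n/3}+O(\log n)$.
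\item[(V5)] Let $\B$ be the $U(1)$-current net. For bounded intervals $I\subset\R$ there are compatible normal embeddings $\iota:\A(I)\to\B(I)$, which commute with translations and under which the vacuum state of $\B$ restricts to $\omega$ \cite{BSM,CLTW2}.
\end{itemize}

For $f=1$ and $\gamma\in\G$, Equation (\ref{cov}) reads
\beq\label{covP}
	U(\gamma)PU(\gamma)^*=T(v)+r(v),\qquad v=\gamma_*1 .
\eeq
A smooth $v>0$ with $v-1\in C_c^\infty$ is of this form if and only if $\int(1/v-1)\,dx=0$. In that case
\beq\label{gammav}
	\gamma^{-1}(x)=x+\int_{-\infty}^x\Big(\frac1{v(y)}-1\Big)dy .
\eeq

\subsection{KMS states}

Let $\mathfrak A$ be the norm closure of the union of the $\A(I)$ over bounded intervals, and let $\tau_t:=\Ad e^{itP}$. A {\em thermal state} will mean a $\beta$-KMS state of $(\mathfrak A,\tau)$ whose restriction to each $\A(I)$ is normal. For such a state $\ph$, let $\Hi_\ph$ be the GNS space, $\Phi$ the GNS vector, $\M$ the von Neumann algebra generated by $\mathfrak A$, and $K$ the generator of translations with $K\Phi=0$. We omit the symbol of the representation. The state is {\em primary} if $\M$ is a factor.

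From here to Theorem \ref{theobound}, $\ph$ is a primary thermal state. By locality, a weak limit point of $\tau_t(y)$ as $|t|\to\infty$ is central. Hence
\beq\label{cluster}
	\tau_t(y)\to\ph(y)1\quad\mbox{$\sigma$-weakly as }|t|\to\infty\qquad(y\in\mathfrak A).
\eeq
In particular, the kernel of $K$ is $\C\Phi$.

As a representation of $\A(I)$, the space $\Hi_\ph$ is contained in a multiple of $\Hi$. Therefore the operators $T(f)$, $f\in C_c^\infty$, are defined on $\Hi_\ph$, and the relations among them remain valid there. For $f\ge0$ we denote by $Q(f)\subset\Hi_\ph$ the form domain of $T(f)$, and by $\bra\xi|T(f)|\eta\ket$ its form. Let $\D$ be the intersection of all the $Q(f)$. By (\ref{cov}), $\D$ is invariant under $\hat\G$. We fix a nonnegative $g^0\in C_c^\infty$ equal to $2$ on $[-2,2]$.

\begin{lemma}\label{lemform}
For nonnegative $f,g\in C_c^\infty$ we have $Q(f+g)=Q(f)\cap Q(g)$. For $\xi,\eta\in\D$, the map $f\mapsto\bra\xi|T(f)|\eta\ket$ extends linearly to a distribution. If $f$ is supported in $[t-1,t+1]$ and $\|f\|_{C^1}\le1$, then
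\beq\label{formbound}
	|\bra\xi|T(f)|\xi\ket|\le\bra\xi|T(g^0_t)|\xi\ket+C\|\xi\|^2 .
\eeq
\end{lemma}
\proof On $\Hi$, the form sum of $T(f)$ and $T(g)$ is a self-adjoint extension of the restriction of $T(f+g)$ to a core, so it equals $T(f+g)$. This gives the first statement, as well as additivity on nonnegative functions, whence the linear extension. For $f$ as in (\ref{formbound}), the functions $g^0_t\pm f$ are nonnegative and $r(g^0_t\pm f)\le C$. Thus (\ref{formbound}) follows from (V2), and continuity follows by polarization. \eproof

\subsection{The energy density}

\begin{propo}\label{propofinite}
We have $\Phi\in\D$, and there is $\E=\E(\ph)\in\R$ such that $\bra\Phi|T(f)|\Phi\ket=\E\int f$ for all $f\in C_c^\infty$.
\end{propo}
\proof We construct an auxiliary normal state of finite local energy, and then show that it is locally a transform of $\ph$.

Fix a nonzero $g\ge0$ in $C_c^\infty$, supported in a bounded interval $I$. Set $v=1+g$ and $h_m=\min(T(g),m)\in\A(I)$. On $\Hi$, the operators $P+h_m$ converge to $T(v)$ on a common core. Therefore
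\[
	W_m(t):=e^{it(P+h_m)}e^{-itP}\ \longrightarrow\ W(t):=e^{itT(v)}e^{-itP}
\]
strongly, together with their adjoints. By the Dyson series, for bounded $t$ all these unitaries belong to one local algebra. Hence the convergence also holds on $\Hi_\ph$, where $e^{it(K+h_m)}=W_m(t)e^{itK}$.

Let $\mu_m$ be the spectral measure of $K+h_m$ in $\Phi$. Its characteristic function $\ph(W_m(t))$ converges to the continuous function $\ph(W(t))$. So $\mu_m$ converges weakly to a probability measure, and the numbers $Z_m=\int e^{-\beta\lambda}d\mu_m(\lambda)$ are bounded away from zero. Let $\ph_m$ be the state perturbed by $h_m$. Since $h_m\ge-r(g)$, Equation (\ref{araki}) gives
\[
	S(\ph_m\|\ph)\le C,\qquad \ph_m(h_m)\le C .
\]
By (\ref{entropy}), the first bound implies that
\beq\label{ui}
	\sup_m\ph_m(B)\to0\quad\mbox{as}\quad\ph(B)\to0,\qquad B\in\M,\ 0\le B\le1 .
\eeq
Let $\ph_\infty$ be a weak$^*$ cluster point of the sequence $\ph_m$ in the dual of $\M$. It is normal by (\ref{ui}). As $h_m$ increases with $m$, we have $\ph_\infty(h_m)\le C$ for every $m$. Thus $T(g)$ has a finite expectation in $\ph_\infty$.

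The state $\ph_m$ is invariant under $\sigma^m_t=\Ad W_m(t)\circ\tau_t$. Let $\sigma_t=\Ad W(t)\circ\tau_t$, which is the action of the flow of $v$. For local $y$, the operators $D_m=\sigma_t^m(y)-\sigma_t(y)$ are bounded and tend to $0$ strongly. So $\ph_m(D_m^*D_m)\to0$ by (\ref{ui}), and $\ph_\infty(\sigma_t(y))=\ph_\infty(y)$.

Now choose $t<0$ such that $\Exp(tv)I$ lies to the left of $I$. For $y\in\A(I)$ and $s\ge0$ we have $\sigma_{t-s}(y)=\tau_{-s}(\sigma_t(y))$, by (V1). Letting $s\to\infty$ and using (\ref{cluster}), we get $\ph_\infty(y)=\ph(\sigma_t(y))$. By (\ref{cov}), this shows that $\Phi\in Q(f)$, where $f=\Exp(tv)_*g$ is nonnegative and nonzero.

Every nonnegative test function is dominated by a finite sum of multiples of translates of $f$. By translation invariance and Lemma \ref{lemform}, $\Phi\in\D$. Finally, a translation invariant distribution is a constant. \eproof

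\subsection{Conformal derivatives}

Consider the functional $Z(u):=\ph(u)$ on $\hat\G$. Following \cite{Doyon}, we differentiate it by composing with the flow of a vector field. For $0\le f\in C_c^\infty$, its {\em conformal derivative} is
\beq\label{defder}
	\nabla_fZ(u):=\frac d{ds}Z\big(e^{isT(f)}u\big)\Big|_{s=0}=i\,\bra\Phi|T(f)|u\Phi\ket .
\eeq
The derivative exists, by the spectral theorem and dominated convergence, because both $\Phi$ and $u\Phi$ lie in $Q(f)$. For the same reason, $s\mapsto Z(e^{isT(f)}u)$ is continuously differentiable on $\R$.

\section{The conformal differential equation}

Here we compute the derivative (\ref{defder}) in terms of $Z$ and $\E$ alone. We then integrate the resulting equation.

\subsection{Welding}

Let $\gamma\in\G$. In the strip $\Sigma=\{0\le{\rm Im}\,z\le\beta\}$, identify each real point $x$ with $\gamma(x)+i\beta$. By conformal welding, the result is isomorphic to the cylinder $\C/i\beta\Z$. That is, there is a smooth embedding $w=w_\gamma:\Sigma\to\C$, holomorphic in the interior, which induces this isomorphism and satisfies
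\beq\label{weld}
	w(\gamma(x)+i\beta)=w(x)+i\beta .
\eeq
The identification is the standard one near the two ends. So $w(z)-z$ tends to a constant as ${\rm Re}\,z\to\pm\infty$, and its derivatives tend to zero. The map $w$ is unique up to an additive constant. If $\gamma_s$ is a smooth family with supports in a fixed bounded set, then $w_{\gamma_s}'(z)$ is smooth in $(s,z)$.

These facts are classical. One extends $\gamma$ almost analytically, which leads to a Beltrami equation on the cylinder with a smooth, compactly supported coefficient, and one applies \cite{AB} and elliptic regularity; see also \cite{GK}. We define
\beq\label{Theta}
	\Theta_{\gamma,\E}(x):=\E\,w'(x+i\beta)^2-\frac c{24\pi}\{w,x+i\beta\}.
\eeq

\subsection{Transformation property of the derivative}

\begin{theorem}\label{theoward}
If $u\in\hat\G$ represents $\gamma$, then for every $0\le f\in C_c^\infty$,
\beq\label{ward}
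	\nabla_fZ(u)=i\,Z(u)\int\Theta_{\gamma,\E}(x)f(x)\,dx .
\eeq
\end{theorem}
\proof Write $Z=Z(u)$ and $\kappa=c/(24\pi)$, and define the distributions
\[
	F^+(f)=\bra\Phi|T(f)|u\Phi\ket,\qquad F^-(f)=\bra u^*\Phi|T(f)|\Phi\ket .
\]
By (\ref{cov}) and Proposition \ref{propofinite}, the expectations of $T(g^0_t)$ in $\Phi$, $u\Phi$ and $u^*\Phi$ are bounded in $t$. So, by (\ref{formbound}), the $F^\pm$ are of order at most one, uniformly under translations. Equation (\ref{cov}) also gives
\beq\label{jump}
	F^-(x)=\gamma'(x)^2F^+(\gamma(x))-\kappa Z\{\gamma,x\}.
\eeq

(a) {\em Extension to the strip.} Let $F$ be the Poisson integral on $\Sigma$ with boundary data $F^-$ on the lower side and $F^+$ on the upper side. The Poisson kernel decays exponentially, so $F$ is well defined, and it has these boundary values in the sense of distributions.

Let $f\ge0$, and apply the KMS condition to $u$ and $y_s=(e^{isT(f)}-1)/(is)$. We obtain a bounded holomorphic function on the strip, with boundary values $\ph(u\tau_t(y_s))$ and $\ph(\tau_t(y_s)u)$. As $s\to0$ these converge, pointwise and boundedly in $t$, to $F^-(f_t)$ and $F^+(f_t)$. Hence the Poisson integral of the limits, which is
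\beq\label{smeared}
	z\mapsto\int F(z+x)f(x)\,dx,
\eeq
is bounded and holomorphic. Since $f\ge0$ is arbitrary, $F$ is holomorphic.

(b) {\em The two ends.} For large $|t|$, the unitary $u$ commutes with $T(f_t)$. Write $T(f)=h+h'$ with $h=\min(T(f),m)$, so that $h'\ge0$. By (\ref{cluster}), the contribution of $h$ to $F^+(f_t)$ tends to $\ph(h)Z$. That of $h'$ is at most $\ph(h')$ in modulus, and this tends to zero as $m\to\infty$. Therefore
\beq\label{limit}
	F^+(f_t)\to\E Z\int f\qquad(|t|\to\infty).
\eeq
By (\ref{jump}), $F^+=F^-$ outside the support of $\gamma$. So $F$ extends, for large ${\rm Re}\,z$, to an $i\beta$-periodic holomorphic function $\sum_{n\in\Z}c_ne^{2\pi nz/\beta}$. For a nonzero $f\ge0$, the smearing (\ref{smeared}) multiplies each $c_n$ by a positive number and produces a bounded function. Thus $c_n=0$ for $n>0$, and $c_0=\E Z$ by (\ref{limit}). The other end is treated in the same way. We conclude that $F(z)\to\E Z$ uniformly as ${\rm Re}\,z\to\pm\infty$.

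(c) {\em The uniformizing coordinate.} Define $G$ on the cylinder, away from the seam $w(\R)$, by
\[
	F(z)=w'(z)^2\,G(w(z))-\kappa Z\{w,z\}.
\]
Differentiating (\ref{weld}) gives
\[
	w'(x)=\gamma'(x)\,w'(\gamma(x)+i\beta),\qquad
	\{w,x\}=\gamma'(x)^2\{w,\gamma(x)+i\beta\}+\{\gamma,x\}.
\]
Together with (\ref{jump}), these relations say that the two distributional boundary values of $G$ on the smooth curve $w(\R)$ agree. Hence $\bar\p G=0$ across the seam, and $G$ is holomorphic on the whole cylinder. By (b) it tends to $\E Z$ at both ends, so $G=\E Z$ by Liouville's theorem. Taking the upper boundary value, we find $F^+=Z\,\Theta_{\gamma,\E}$. \eproof

\subsection{Integration along paths}

\begin{theorem}\label{theounique}
Two primary thermal states with the same energy density are equal.
\end{theorem}
\proof Along the path $s\mapsto e^{isT(f)}u$, with $f\ge0$, Equation (\ref{ward}) is a linear differential equation with a smooth coefficient. Its solution is
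\beq\label{path}
	Z\big(e^{isT(f)}u\big)=Z(u)\,\exp\Big(i\int_0^sds'\int dx\,f(x)\,\Theta_{\Exp(s'f)\circ\gamma,\,\E}(x)\Big).
\eeq
Starting from $Z(1)=1$ and concatenating such paths, we see that $\E$ determines $\ph$ on the group generated by the $e^{isT(f)}$, $s\in\R$, with $f\ge0$ supported in $I$. Every test function supported in $I$ is a difference of two such functions. By the Trotter formula, the span of this group is therefore $\sigma$-weakly dense in $\A(I)$. Local normality completes the proof. \eproof

Formula (\ref{path}) also improves the regularity of $\Phi$, and this will be needed in the next section.

\begin{lemma}\label{lemdomain}
The vector $\Phi$ is in the domain of $T(f)$ for every $f\in C_c^\infty$, and $f\mapsto T(f)\Phi$ is linear and continuous. If $u\in\hat\G$ represents $\gamma$ and $v=\gamma_*1$, then $\Phi$ is in the domain of $K_v:=uKu^*$, and
\beq\label{Kv}
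	K_v\Phi=\big(T(v-1)+r(v)\big)\Phi .
\eeq
\end{lemma}
\proof For $f\ge0$, the characteristic function $\ph(e^{isT(f)})$ is smooth by (\ref{path}). So $T(f)$ has a finite second moment in $\Phi$. For $f=f_1-f_2$ with $f_j\ge0$, the symmetric operator $T(f_1)-T(f_2)$ extends the restriction of $T(f)$ to a core, hence is contained in $T(f)$. This gives the statement on domains, and linearity. The space $\D$ is dense, since it contains $\hat\G\Phi$. Continuity then follows from Lemma \ref{lemform} and the closed graph theorem.

Let $g=v-1$ and $W(t)=e^{itT(v)}e^{-itP}$. By (\ref{covP}),
\[
	e^{itK_v}\Phi=u\tau_t(u^*)\Phi=e^{itr(v)}W(t)\Phi .
\]
On $\Hi^\infty$ we have $\frac d{dt}W(t)^*=-iT(g_t)W(t)^*$. For bounded $t$, view $\Phi$ as a vector in a multiple of the vacuum representation of a large local algebra, and pair it with smooth vectors. This gives
\[
	W(t)\Phi=\Phi+i\int_0^tW(s)T(g_s)\Phi\,ds .
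\]
The integrand is continuous, and (\ref{Kv}) follows by differentiating at $t=0$. \eproof

\section{The lowest energy density}

In this section we show that $\E\ge\pi/(12\beta^2)$. We first prove that eigenvectors of $L_0$ are close to the vacuum on short arcs. This allows us to create them, with a probability bounded from below, by local operators. We then apply the KMS condition to these operators, after a suitable variation of the dynamics. For a unit vector $\psi\in\Hi$ we write $\omega_\psi$ for the corresponding state, and $\|\cdot\|_I$ is the norm of a functional restricted to $\A(I)$.

\subsection{States at short distance}

\begin{lemma}\label{lemshort}
If $\psi$ is a unit vector with $\bra\psi|P|\psi\ket\le E$, then $\|\omega_\psi-\omega\|_{(-\delta,\delta)}\le C(E\delta)^{1/3}$, with an absolute constant $C$.
\end{lemma}
\proof By (V5), $y\Omega\mapsto\iota(y)\Omega$ is an isometry of $\Hi$ into the Fock space of the $U(1)$-current. It intertwines the translations, and $y$ with $\iota(y)$. So it is enough to prove the lemma for the net $\B$, and by dilation we may take $\delta=1$.

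With $\hat f(k)=\frac1{2\pi}\int f(x)e^{ikx}dx$, and up to a normalization that plays no role, the current and the energy are
\[
	J(f)=\int_0^\infty\sqrt k\,\big(\hat f(k)a_k^\dag+\hat f(-k)a_k\big)\,dk,\qquad
	P=\int_0^\infty k\,a_k^\dag a_k\,dk .
\]
In this proof we allow complex $f$. The algebra $\B(I)$ is generated by the Weyl operators of real test functions supported in $I$. Let $y=y^*\in\B((-1,1))$ with $\|y\|\le1$. We first claim that
\beq\label{sharp}
	|\omega_\psi(y)-\omega(y)|\le C\Lambda\qquad\mbox{if $\psi$ has spectral support in $P\le\Lambda\le1$.}
\eeq
We may assume that $\psi$ has finitely many particles.

Fix $\chi\in C_c^\infty$ equal to $1$ on $[-1,1]$, and set $f^k(x)=k^{-1/2}(e^{ikx}-1)\chi(x)$ for $0<k\le1$. Since $[J(f),J(g)]=\frac i{2\pi}\int fg'$, we have
\[
	[J(f^k),J(g)]=\sqrt k\,\hat g(k)=[a_k,J(g)]
\]
for $g$ supported in $(-1,1)$. So, after smearing in $k$, the real and imaginary parts of $a_k-J(f^k)$ are field operators whose Weyl operators commute with $y$. It follows that $[y,a_k]=[y,J(f^k)]$ as forms on finite-particle vectors. Further, $\|f^k\|_{C^2}\le C\sqrt k$, and
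\[
	\Big\|\int_0^\infty\sqrt k\,\hat f(-k)a_k\xi\,dk\Big\|\le\|\hat f\|_2\,\|P^{1/2}\xi\| .
\]
With the canonical commutation relations, this shows that $J(f^k)$ and its adjoint have norm at most $C\sqrt k$ on the subspace $P\le1$.

Take a second copy of the Fock space, with annihilators $b_k$. Let
\[
	\Psi_\theta=e^{\theta X}(\psi\otimes\Omega),\qquad X=\int_0^\infty(b_k^\dag a_k-a_k^\dag b_k)\,dk .
\]
This rotation preserves the total energy and the total number of particles. At $\theta=\pi/2$ it leaves the first factor in the vacuum. Expanding $X\Psi_\theta$ in an orthonormal basis of $L^2([0,\Lambda])$, replacing $a_k$ by $J(f^k)$ in the commutators, and summing again, we obtain
\[
	\frac d{d\theta}\bra\Psi_\theta|y\Psi_\theta\ket
	=2\,{\rm Re}\int_0^\Lambda\bra b_k\Psi_\theta|\,[y,J(f^k)]\,|\Psi_\theta\ket\,dk .
\]
The modulus of the right-hand side is at most
\[
	C\int_0^\Lambda\sqrt k\,\|b_k\Psi_\theta\|\,dk
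	\le C\sqrt\Lambda\,\Big(\int_0^\Lambda k\,\|b_k\Psi_\theta\|^2dk\Big)^{1/2}\le C\Lambda .
\]
Integration over $\theta$ proves (\ref{sharp}).

For a general $\psi$ we may assume that $E<1$. The component of $\psi$ in $P>\Lambda$ has norm at most $\sqrt{E/\Lambda}$. The choice $\Lambda=E^{1/3}$ gives the lemma. \eproof

A vector of $V_n$ has energy $n$, but this energy is spread uniformly over the circle. We can exploit this by stretching the region that is not being observed.

\begin{lemma}\label{lemarc}
Let $\psi\in V_n$ be a unit vector, $n\ge4$, and let $I$ be an arc of angle $\theta$. Then $\|\omega_\psi-\omega\|_I\le C(\theta\sqrt n)^{1/3}$, where $C$ depends only on $c$.
\end{lemma}
\proof Both states are rotation invariant, so we may take $I$ centred at $x=0$. Put $\ell=n^{-1/2}$. We may assume $\theta<\ell$, so that $I\subset(-\theta/2,\theta/2)$. Only the zero mode of $T(f)$ contributes to its expectation in $\psi$, whence
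\[
	\omega_\psi(T(f))=\frac{2n}\pi\int\frac{f(x)}{(1+x^2)^2}\,dx .
\]
Choose an even smooth $v$ with $0<v\le2$ as follows. It equals $1$ on $[0,\ell]$, decreases to $\ell$ on $[\ell,2\ell]$, and equals $\ell$ on $[2\ell,n]$. It then increases to $2$ over a unit length, stays at $2$ for a while, and returns to $1$ over a unit length. We adjust the length of the plateau at $2$ so that $\int_0^\infty(1/v-1)\,dx=0$. We can arrange that $|\p\sqrt v|\le C/\ell$ on $[\ell,2\ell]$ and $|\p\sqrt v|\le C$ on the two unit intervals. Then
\[
	r(v)\le C/\ell,\qquad \omega_\psi(T(v))\le Cn(\ell+n^{-3}).
\]
Let $\gamma\in\G$ be given by (\ref{gammav}). It is the identity on $[-\ell,\ell]$, so $\psi$ and $U(\gamma)^*\psi$ define the same state on $\A(I)$. By (\ref{covP}), the expectation of $P$ in $U(\gamma)^*\psi$ is at most $C\sqrt n$. Now apply Lemma \ref{lemshort}. \eproof

\subsection{Local creation operators}

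For $A,L>0$ set $\ep=\pi/(AL)$, and consider the M\"obius vector field and its generator
\beq\label{H}
	h(x)=A(x^2+\ep^2),\qquad H=T(h).
\eeq
The flow of $h$ is a rotation of period $L$, with angular coordinate $2\arctan(x/\ep)$. The dilation by $\ep$ conjugates $(2\pi/L)L_0$ to $H$. For large $L$, this flow spends all but a bounded part of its period in any fixed neighbourhood of $0$. From now on we take
\beq\label{level}
	n=\Big\lceil\frac{L^2}{24\beta^2}\Big\rceil,\qquad E=\frac{2\pi n}L,\qquad d=\dim V_n .
\eeq
Thus $E$ is an eigenvalue of $H$, of multiplicity $d$.

\begin{propo}\label{propocreate}
There are constants $\delta,A,\alpha,C>0$ with the following property. For every large $L$, there exist $X_1,\ldots,X_d\in\A((-3\delta/4,3\delta/4))$, of norm at most $1$, such that
\begin{enumerate}
\item $\sum_jX_jX_j^*\le1$;
\item $\ph(X_j^*X_j)\ge\alpha$ for every $j$;
\item $t\mapsto e^{itH}X_je^{-itH}$ is differentiable in norm, and its derivative at $t=0$ is $i(EX_j+Y_j)$ with $\|Y_j\|\le C$.
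\end{enumerate}
\end{propo}
\proof Choose a type I factor between $\A((-1/4,1/4))$ and $\A((-1/2,1/2))$, and let $\N$ be its image under the dilation by $\delta$. Write $\Hi=\Hi_1\otimes\Hi_2$, with $\N=B(\Hi_1)\otimes1$. Let $\sqrt\lambda\,\zeta_1\otimes\zeta_2$ be the largest term of a Schmidt decomposition of $\Omega$, with unit vectors $\zeta_1,\zeta_2$. Since $\Omega$ is dilation invariant, $\lambda>0$ does not depend on $\delta$.

The functional $\ph-\omega$ is normal on $\A((-1,1))$ and vanishes on scalars. By (V3) and weak compactness of the unit ball, its norm on $\A((-\delta,\delta))$ tends to zero with $\delta$. We fix $\delta$ such that
\beq\label{close}
	\|\ph-\omega\|_{(-\delta,\delta)}\le\lambda^3/8 .
\eeq

Let $\psi_1,\ldots,\psi_d$ be an orthonormal basis of the eigenspace $H=E$. The projection $\Pi=1\otimes|\zeta_2\ket\bra\zeta_2|$ commutes with $\N$. By Haag duality it belongs to the algebra of the arc $\{|x|>\delta/4\}\cup\{\infty\}$. In the angular coordinate of $h$, this arc has angle
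\[
	\theta\le\frac{16\ep}\delta=\frac{16\pi}{AL\delta},
\]
so that $\theta\sqrt n\le C/(A\beta\delta)$ for large $L$. Since $\omega(\Pi)=\lambda$, Lemma \ref{lemarc} allows us to fix $A$, independently of $L$, such that $\omega_{\psi_j}(\Pi)\ge\lambda/2$ for all $j$.

Define $\eta_j\in\Hi_1$ by $\Pi\psi_j=\eta_j\otimes\zeta_2$, and set
\[
	y_j=|\eta_j\ket\bra\zeta_1|\otimes1\in\N .
\]
Bessel's inequality for the $\psi_j$ gives $\sum_jy_jy_j^*\le1$. Moreover $y_j\Omega=\sqrt\lambda\,\Pi\psi_j$, whence $\bra\psi_j|y_j\Omega\ket\ge\lambda^{3/2}/2$.

It remains to smear in time. For $\ep\le\delta$ we have $h\le2A\delta^2$ on $[-\delta,\delta]$. Let $k\ge0$ be a smooth function of integral $1$, supported in $|t|<1/(8A\delta)$ and independent of $L$. Define
\[
	X_j=\int k(t)\,e^{-iEt}\,e^{itH}y_je^{-itH}\,dt .
\]
These operators are localized as stated. Point 1 follows from the inequality
\[
	\|X_j^*\xi\|^2\le\int k(t)\,\|y_j^*e^{-itH}\xi\|^2dt .
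\]
Point 3 holds with $C=\|k'\|_1$. Finally, $H\psi_j=E\psi_j$ and $H\Omega=0$ give $\bra\psi_j|X_j\Omega\ket=\bra\psi_j|y_j\Omega\ket$. So $\omega(X_j^*X_j)\ge\lambda^3/4$, and Point 2 follows from (\ref{close}) with $\alpha=\lambda^3/8$. \eproof

\subsection{The cost of the variation}

We now conjugate the translations to a flow which agrees with that of $h$ on $[-\delta,\delta]$. The next lemma says that the energy required is $\E L$, up to bounded fluctuations. The constants $\delta$ and $A$ are those of Proposition \ref{propocreate}.

\begin{lemma}\label{lemcost}
For every large $L$ there is $\gamma\in\G$ such that $v=\gamma_*1$ equals $h$ on $[-\delta,\delta]$ and
\[
	\|(K_v-\E L)\Phi\|\le C,
\]
with $C$ independent of $L$.
\end{lemma}
\proof Fix a smooth $0\le\chi\le1$, equal to $1$ on $[-\delta,\delta]$ and supported in $[-2\delta,2\delta]$. Let $g=\chi\,(h-1)$, so that $1+g>0$. As $L\to\infty$, the function $g$ converges in $C_c^\infty$. So $\|T(g)\Phi\|$ is bounded, by Lemma \ref{lemdomain}. On $[-\delta,\delta]$ we have $(\p\sqrt h)^2\le A$, and outside this interval $1+g$ is bounded away from zero. Hence $r(1+g)$ is bounded too. Since $\int_\R dx/h=L$, we also have
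\[
	L':=\int\Big(\frac1{1+g}-1\Big)dx=L+O(1).
\]

We compensate for this excess length far away. Let $\rho\ge0$ be a test function of integral $1$, supported in $(2\delta,\infty)$. For large $R$ put
\[
	\tilde g=\nu\int_0^R\rho_t\,dt,
\]
where $\nu>0$ is chosen so that $\int\tilde g/(1+\tilde g)\,dx=L'$. Then $v=1+g+\tilde g$ satisfies $\int(1/v-1)\,dx=0$, and it defines $\gamma\in\G$ through (\ref{gammav}).

Let $R\to\infty$ at fixed $L$. Then $\nu\to0$, $\nu R\to L'$ and $r(1+\tilde g)=O(\nu^2)$. The kernel of $K$ is $\C\Phi$, so the mean ergodic theorem gives
\[
	T(\tilde g)\Phi=\nu\int_0^Re^{itK}T(\rho)\Phi\,dt\ \longrightarrow\ \E L'\,\Phi .
\]
Taking $R$ large enough, depending on $L$, the lemma follows from (\ref{Kv}). \eproof

\begin{theorem}\label{theobound}
Every primary thermal state satisfies $\E\ge\pi/(12\beta^2)$.
\end{theorem}
\proof Let $X_j$ be as in Proposition \ref{propocreate}, let $\gamma$ and $v$ be as in Lemma \ref{lemcost}, and let $u\in\hat\G$ represent $\gamma$. The group $\Ad e^{itK_v}$ acts on $\mathfrak A$ by the flow of $v$. For small $t$, this flow agrees with that of $h$ near $[-3\delta/4,3\delta/4]$. Hence $e^{itK_v}X_je^{-itK_v}$ is the image in $\M$ of $e^{itH}X_je^{-itH}$. By Point 3, the vector $X_j\Phi$ is in the domain of $K_v$, and
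\[
	K_vX_j\Phi=(EX_j+Y_j)\Phi+X_jK_v\Phi .
\]
Lemma \ref{lemcost} gives $\|(K_v-E-\E L)X_j\Phi\|\le C$. Since $\|X_j\Phi\|^2\ge\alpha$, the mean of $K_v$ in the normalized vector $X_j\Phi/\|X_j\Phi\|$ is at most $E+\E L+C$.

We apply the KMS identity (\ref{tomita}) to $u^*X_j$, and then Jensen's inequality:
\[
	\|X_j^*u\Phi\|^2=\|e^{-\beta K/2}u^*X_j\Phi\|^2=\|e^{-\beta K_v/2}X_j\Phi\|^2
	\ge\alpha\,e^{-\beta(E+\E L+C)} .
\]
By Point 1, the sum over $j$ of the left-hand sides is at most $1$. Therefore
\beq\label{balance}
	\beta\E L\ge\log d-\beta E-C,
\eeq
with $C$ independent of $L$. From (\ref{level}) and (V4),
\[
	\log d=\frac{\pi L}{6\beta}+O(\log L),\qquad \beta E=\frac{\pi L}{12\beta}+O(1/L).
\]
Divide (\ref{balance}) by $\beta L$ and let $L\to\infty$. \eproof

\subsection{Classification}

\begin{theorem}\label{theomain}
Let $c\ge1$ and $\beta>0$. The map $\ph\mapsto\E(\ph)$ is a bijection from the set of primary, locally normal $\beta$-KMS states of $\Vir_c$ on the line onto the half-line $[\pi/(12\beta^2),\infty)$. These states are precisely those constructed in \cite{CLTW2}.
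\end{theorem}
\proof The map is defined by Proposition \ref{propofinite} and is injective by Theorem \ref{theounique}. Its values lie in the half-line by Theorem \ref{theobound}. The primary states of \cite{CLTW2}, obtained by restricting thermal states of the $U(1)$-current net through $\iota$, have the energy densities (\ref{list}). These exhaust the half-line. \eproof

We denote by $\ph_\E$ the primary thermal state of energy density $\E$. Its values on diffeomorphisms are given by (\ref{path}).

\begin{corol}
Every locally normal $\beta$-KMS state of $\Vir_c$ is of the form $\int\ph_\E\,d\mu(\E)$, for a unique probability measure $\mu$ on $[\pi/(12\beta^2),\infty)$.
\end{corol}
\proof For a net with the split property, every locally normal KMS state is an integral of primary ones \cite{CLTW2}. So existence follows from Theorem \ref{theomain}. For uniqueness, let $\rho$ be a test function of integral $1$ and $f^R=R^{-1}\int_0^R\rho_t\,dt$. By the mean ergodic theorem, $T(f^R)\Phi\to\E\Phi$ in the GNS space of $\ph_\E$. Hence $\ph_\E(e^{isT(f^R)})\to e^{is\E}$, and the state determines the Fourier transform of $\mu$. \eproof

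\begin{corol}
In any conformal net of central charge $c\ge1$, a primary, locally normal $\beta$-KMS state has a finite energy density $\E\ge\pi/(12\beta^2)$, and its restriction to the Virasoro subnet is $\ph_\E$.
\end{corol}
\proof The restriction is a thermal state, and it inherits the clustering property (\ref{cluster}). So the only invariant vectors in its GNS space are the multiples of $\Phi$. Central elements are fixed by the modular group and $\Phi$ is separating, whence the restriction is primary. Now apply Theorem \ref{theomain}. \eproof

\begin{rema}\em
Write $\E=\pi(c-24\Delta)/(12\beta^2)$. In the coordinate $e^{2\pi z/\beta}$, the function (\ref{Theta}) is then the one associated with insertions of weight $\Delta$ at the two ends of the cylinder. Theorem \ref{theomain} says that these insertions define a thermal state exactly when $\Delta\le(c-1)/24$. The geometric state is $\Delta=0$. For $c>1$, it is therefore not the phase of lowest energy.
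\end{rema}

\section{Conclusion}

We have determined all the locally normal KMS states of the Virasoro nets with $c\ge1$. The conformal derivative of a primary state exists, and the KMS condition fixes it up to one constant, the energy density. Integration along paths recovers the state from this constant. A comparison of energy and entropy, after a conformal variation of the dynamics, shows that the constant is at least $\pi/(12\beta^2)$, and this bound is attained.

Some questions remain. First, for a general conformal net one expects the stronger bound $\E\ge\pi c_{\rm eff}/(12\beta^2)$, where $c_{\rm eff}$ measures the growth of the vacuum character. The argument of Section 4 suggests this, but it requires Lemma \ref{lemshort} for the whole net, and our proof of that lemma is specific to subnets of the $U(1)$-current.

Second, it would be interesting to treat the ground states of \cite{Tan} in the same way. The strip would be replaced by two half-planes. Our proof that the energy density is finite uses $\beta<\infty$, so a new argument is needed at that point.

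Finally, a primary thermal state of a net with further fields should be described by a set of densities, one for each generator. Finding the range of these densities, for instance for the $W_3$ nets of \cite{CTW}, is a natural next problem.

\appendix

\section{KMS states}\label{appkms}

We refer to \cite{BR,DJP,OP} for the following material. A state $\ph$ of $\mathfrak A$ is a {\em $\beta$-KMS state} if, for all $y,y'\in\mathfrak A$, there is a bounded continuous function $F$ on the strip $0\le{\rm Im}\,z\le\beta$, holomorphic in its interior, such that
\[
	F(t)=\ph(y\,\tau_t(y')),\qquad F(t+i\beta)=\ph(\tau_t(y')\,y)\qquad(t\in\R).
\]
Such a state is invariant under $\tau$. If it is locally normal, the translations are implemented on $\Hi_\ph$ by a strongly continuous group $e^{itK}$ fixing $\Phi$. The vector $\Phi$ is separating for $\M$, and its modular operator is $e^{-\beta K}$. In particular,
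\beq\label{tomita}
	\|y^*\Phi\|=\|e^{-\beta K/2}y\Phi\|\qquad(y\in\M).
\eeq

Let $h=h^*\in\M$. By Araki's perturbation theory, $\Phi$ is in the domain of $e^{-\beta(K+h)/2}$. Put $\Phi_h=e^{-\beta(K+h)/2}\Phi$. The normalized vector $\Phi_h/\|\Phi_h\|$ defines a normal state $\ph_h$ of $\M$, the {\em perturbed state}, which is invariant under $\Ad e^{it(K+h)}$. Its relative entropy with respect to $\ph$ satisfies
\beq\label{araki}
	S(\ph_h\|\ph)+\beta\,\ph_h(h)=-\log\|\Phi_h\|^2 .
\eeq
Lastly, relative entropy is nonnegative and decreases under a two-outcome measurement. For a normal state $\ph'$ and $B\in\M$ with $0\le B\le1$, this gives
\beq\label{entropy}
	\ph'(B)\,\log\frac1{\ph(B)}\le S(\ph'\|\ph)+\log2 .
\eeq

\end{document}
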